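# Susceptibility-thermodynamic uncertainty relations for quantum systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The susceptibility-kinetic uncertainty relation limits the response of a quantum current to a system-reservoir coupling, relative to its noise, by a dynamical activity. We show that this activity can always be replaced by a reduced one, which is never larger. We then prove that the same response is bounded by half the entropy production, with no additional quantum correction, in two settings. In the first, the tuned contact is memoryless and everything else may be interacting, driven and strongly coupled. In the second, the system is a noninteracting conductor with wide-band contacts, at any temperature, coupling strength and magnetic field. Structured contacts obey the bound up to a factor fixed by their self-energy, and two counterexamples show that it cannot hold without restrictions. For a double quantum dot, the new bounds improve on the kinetic ones by arbitrarily large factors.

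## I. Introduction

Precision has a cost in small devices. In classical Markov processes, the thermodynamic uncertainty relation (TUR) bounds the precision of a current by half the entropy production [1], and the kinetic uncertainty relation (KUR) bounds it by the number of jumps [2]. The two merge into a thermokinetic relation [3]. Both also hold when the mean current is replaced by its response to a change of kinetic barriers [4,5].

Quantum systems can violate the TUR and the KUR. Corrected versions are known for Gorini–Kossakowski–Sudarshan–Lindblad (GKSL) dynamics [6–8] and for noninteracting conductors [9,10]. On the kinetic side, Palmqvist, Splettstoesser and Tesser recently removed these restrictions [11]. They multiply the coupling $V$ to a reservoir by $\theta$ and consider the integrated response current of an observable $X$,

$$I(t)=\int_0^t d\tau\,\mathcal J(\tau)=\tfrac12\,\partial_\theta\langle\Delta X\rangle\big|_{\theta=1}.$$

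Their susceptibility-KUR (S-KUR) is

$$\frac{I^2}{\mathrm{Var}[\Delta X]}\le\mathscr A_V\le\mathscr A_V^{\lim}.\tag{1}$$

Here $\mathscr A_V$ is the partial dynamical activity (PDA), a quantum Fisher information, and $\mathscr A_V^{\lim}$ is the variance of the time-integrated coupling. In applications to thermal reservoirs, only $\mathscr A_V^{\lim}$ has been evaluated [11,12]. It stays finite at equilibrium, where the left-hand side vanishes, so the bound becomes loose at small bias or high temperature. Reference [11] links the PDA to entropy production only at lowest order in the coupling. To our knowledge, no general bound on $I$ by dissipation is known.

In this work, we keep the left-hand side of Eq. (1) and lower its cost in two steps. First, under the same assumptions as Ref. [11], we introduce a *reduced dynamical activity* $\mathscr A_B$ with

$$\frac{I^2}{\mathrm{Var}[\Delta X]}\le\mathscr A_B\le\mathscr A_V.\tag{2}$$

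Second, we prove the *susceptibility-TUR* (S-TUR)

$$\boxed{\;\frac{I^2}{\mathrm{Var}[\Delta X]}\le\kappa\,\frac{\Sigma}{2}\;}\tag{3}$$

where $\Sigma$ is the total entropy production. This is our central result. The constant $\kappa$ depends only on the tuned contact. If that contact has retarded self-energy $-iK(\epsilon)/2$, with $\Gamma=\mathrm{Re}\,K$, the cases covered are as follows.

| Tuned contact | System and other reservoirs | $\kappa$ |
|---|---|---|
| Memoryless, with local detailed balance | Arbitrary, at any time | $1$ |
| Fermionic, flat occupation, rational $K$ | Arbitrary, at any time | $\sup\lvert K\rvert^2/\inf\Gamma^2$ |
| Fermionic, any occupation | Noninteracting, in the steady state | $\sup(\lvert K\rvert^2/\Gamma^2)$, equal to $1$ for a wide band |

As a bound on precision, Eq. (3) reads $\langle\Delta X\rangle^2/\mathrm{Var}[\Delta X]\le2\kappa\Sigma/(1+\Phi)^2$. The correction $\Phi=2I/\langle\Delta X\rangle-1$ is the one already present in the S-KUR. A single susceptibility measurement therefore serves both the kinetic and the thermodynamic bound.

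Section II derives Eqs. (2) and (3). Section III compares them with earlier bounds and shows why restrictions are needed. Section IV treats a double quantum dot, and the appendices contain the longer proofs. We set $\hbar=k_{\rm B}=1$.

## II. Susceptibility-TUR

In Secs. II A–C, the subsystem that is kept explicitly is finite-dimensional. No constant depends on its dimension, so the bounds extend to macroscopic reservoirs whenever that limit exists. All $\theta$-derivatives are taken at $\theta=1$.

### A. Reduced activity for generic quantum systems

Let $H_\theta=H_0+\theta V$, with any time dependence. Let the initial state $\rho(0)=\sum_ip_i|i\rangle\langle i|$ commute with $X$, and set $\Delta X=X^{\rm H}(t)-X$. With $G=\int_0^td\tau\,V^{\rm H}(\tau)$, any observable responds as $\partial_\theta\langle O^{\rm H}(t)\rangle=i\langle[G,O^{\rm H}(t)]\rangle$.

The PDA has the known variational form [13]

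$$\mathscr A_V=\frac12\sum_{ij}\frac{(p_i-p_j)^2}{p_i+p_j}|G_{ij}|^2=\max_{Z=Z^\dagger}\big\{i\langle[G,Z]\rangle-\langle Z^2\rangle\big\},\tag{4}$$

which follows by completing the square in each $Z_{ij}$. The maximum runs over all operators of system and environment, far more than a transport measurement can access.

We therefore choose a subsystem $B$ on which $X$ acts, and define

$$\mathscr A_B=\sup_{O,W}\big\{\partial_\theta\langle O^{\rm H}(t)\rangle-\mathcal N\big\},\qquad\mathcal N=\big\langle(O^{\rm H}(t)-W)^2\big\rangle.\tag{5}$$

Here $O$ and $W$ are Hermitian operators on $B$, and $[W,\rho(0)]=0$.

The choice $O=\eta X$, $W=\eta(X+\langle\Delta X\rangle)$ gives $\mathscr A_B\ge2\eta I-\eta^2\mathrm{Var}[\Delta X]$. Maximizing over $\eta$ proves the first inequality of Eq. (2). Since $\langle[G,W]\rangle=0$, the bracket in Eq. (5) equals that in Eq. (4) at $Z=O^{\rm H}(t)-W$. This proves the second inequality. It is strict unless a maximizer of Eq. (4) has this special form.

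For transport, we take $B$ to be everything except the tuned reservoir $\alpha$. Conservation laws express the steady-state particle, energy and heat currents of $\alpha$, and their noises, through those of the other reservoirs. These currents are thus still covered.

If $B$ is initially uncorrelated with $\alpha$, then $\mathscr A_B$ depends only on $\rho_B(0)$ and the reduced dynamical map $\Lambda_\theta$. The optimal $W$ is $\mathcal P\Lambda^\dagger(O)$, where $\mathcal P$ removes coherences between the eigenspaces of $\rho_B(0)$. Varying $O$ then gives $\mathscr A_B=\frac12\mathrm{tr}[O\,\partial_\theta\rho_B(t)]$, where $O$ solves the linear equation

$$\{\rho_B(t),O\}-2\Lambda\big[\rho_B(0)\,\mathcal P\Lambda^\dagger(O)\big]=\partial_\theta\rho_B(t).$$

Unlike the PDA, $\mathscr A_B$ is the same for all microscopic models with the same reduced dynamics. We use this freedom in Sec. II C.

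### B. S-TUR for memoryless contacts

Let the state $\rho$ of $B$ obey

$$\partial_\tau\rho=-i[H(\tau),\rho]+\sum_\alpha\theta_\alpha^2\sum_{k\in\alpha}\mathcal D[L_k]\rho,\tag{6}$$

with $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. Local detailed balance pairs each jump $k$ with a reverse jump $\bar k$ of the same contact. The pair satisfies $L_{\bar k}=e^{-s_k/2}L_k^\dagger$ and $s_{\bar k}=-s_k$, where $s_k$ is the entropy delivered to the contact.

Equation (6) describes weak coupling when the Lamb shift is neglected, as in the main text of Ref. [11]. It is also exact, at any coupling strength, for a wide-band fermionic contact with energy-independent occupation [14]. The Hamiltonian $H$ is arbitrary, and $B$ may contain further reservoirs that are strongly coupled and non-Markovian.

We treat the general current

$$\Delta X=\sum_kx_kn_k+O(t)-W(0),\qquad x_{\bar k}=-x_k.$$

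Here $n_k$ counts jumps, $W$ commutes with $\rho(0)$ and is measured initially, and $O$ is measured at time $t$. Define $h(\tau)$ by the backward equation

$$-\partial_\tau h=\mathcal L^\dagger h+\sum_kx_kL_k^\dagger L_k,\qquad h(t)=O,\tag{7}$$

where $\mathcal L$ is the generator in Eq. (6). In terms of $Y_k=[h,L_k]+x_kL_k$, Appendix A gives two exact identities,

$$\mathrm{Var}[\Delta X]=\mathrm{Var}_{\rho(0)}[h(0)-W]+\sum_\alpha\mathcal N_\alpha,\qquad\mathcal N_\alpha=\int_0^td\tau\sum_{k\in\alpha}\mathrm{tr}(\rho\,Y_k^\dagger Y_k),\tag{8}$$

$$I_\alpha=\tfrac12\partial_{\theta_\alpha}\langle\Delta X\rangle=\int_0^td\tau\sum_{k\in\alpha}\mathrm{Re}\,\mathrm{tr}(\rho\,L_k^\dagger Y_k).\tag{9}$$

The Hamiltonian enters only through $\rho$ and $h$. A direct Cauchy–Schwarz estimate now reproduces the S-KUR with the jump number $\mathscr A_\alpha^{\lim}=\int d\tau\sum_{k\in\alpha}\mathrm{tr}(\rho L_k^\dagger L_k)$.

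To do better, we note that $Y_{\bar k}=-e^{-s_k/2}Y_k^\dagger$. A jump and its reverse therefore add in the noise but subtract in the response. In the instantaneous eigenbasis of $\rho$, with eigenvalues $p_i$,

$$\mathcal N_\alpha=\frac12\int_0^td\tau\sum_{k\in\alpha,\,ij}(p_j+e^{-s_k}p_i)\,|Y_{k,ij}|^2,$$

$$I_\alpha=\frac12\int_0^td\tau\sum_{k\in\alpha,\,ij}(p_j-e^{-s_k}p_i)\,\mathrm{Re}\big(L_{k,ij}^*Y_{k,ij}\big).\tag{10}$$

Introduce the fluxes $w=p_j|L_{k,ij}|^2$ and $\bar w=e^{-s_k}p_i|L_{k,ij}|^2$. The Cauchy–Schwarz inequality gives $I_\alpha^2\le\mathscr C_\alpha\mathcal N_\alpha$, with

$$\mathscr C_\alpha=\frac12\int_0^td\tau\sum_{k\in\alpha,\,ij}\frac{(w-\bar w)^2}{w+\bar w}.\tag{11}$$

Setting $x_k=0$ shows that $\mathscr A_B\le\mathscr C_\alpha$. Summing over contacts yields

$$\sum_\alpha\frac{I_\alpha^2}{\mathscr C_\alpha}\le\mathrm{Var}[\Delta X].\tag{12}$$

The same fluxes determine the entropy produced at the contact [15],

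$$\Sigma_\alpha=\int_0^td\tau\sum_{k\in\alpha}\Big[s_k\,\mathrm{tr}(\rho L_k^\dagger L_k)-\mathrm{tr}\big(\mathcal D[L_k]\rho\,\ln\rho\big)\Big]=\int_0^td\tau\sum_{k\in\alpha,\,ij}w\ln\frac w{\bar w}.$$

We now follow the convexity argument of Ref. [3]. Let $q=(w-\bar w)/(w+\bar w)$, and average with the weights $(w+\bar w)/2$, whose total is $\mathscr A_\alpha^{\lim}$. The averages of $q^2$ and of $q\,\mathrm{artanh}\,q$ are $\mathscr C_\alpha/\mathscr A_\alpha^{\lim}$ and $\Sigma_\alpha/2\mathscr A_\alpha^{\lim}$, respectively. Because $q\,\mathrm{artanh}\,q$ is an increasing convex function of $q^2$, Jensen's inequality gives

$$\frac{I_\alpha^2}{\mathrm{Var}[\Delta X]}\le\mathscr C_\alpha\le\mathscr A_\alpha^{\lim}\tanh^2\Omega\!\left(\frac{\Sigma_\alpha}{2\mathscr A_\alpha^{\lim}}\right)\le\min\Big\{\mathscr A_\alpha^{\lim},\frac{\Sigma_\alpha}2\Big\},\tag{13}$$

where $\Omega$ is the inverse of $x\tanh x$. This is a thermokinetic relation in which both costs are local to the tuned contact.

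The $\Sigma_\alpha$ are nonnegative and sum to $\Delta S_B+\sum_ks_k\langle n_k\rangle$, where $S_B$ is the von Neumann entropy. Suppose that $B$ consists of the central system and of reservoirs $\beta$ that are initially thermal and uncorrelated. Subadditivity and the maximum-entropy property of Gibbs states give

$$\Delta S_B\le\Delta S_{\rm sys}+\sum_\beta Q_\beta/T_\beta,$$

with $Q_\beta$ the heat absorbed by $\beta$. Hence $\sum_\alpha\Sigma_\alpha\le\Sigma$, where $\Sigma$ is the usual total entropy production [16]. This proves Eq. (3) with $\kappa=1$. The proof also applies when several contacts are tuned together, since they can be regarded as one.

### C. S-TUR for contacts with memory

Now let $\alpha$ be a fermionic reservoir with energy-independent occupation $0<f<1$, tunnel-coupled to one mode of an otherwise arbitrary $B$. Let $K(\epsilon)$ be rational and bounded in the upper half-plane, with $\Gamma(\epsilon)\ge\Gamma_0>0$ on the real axis. An example is a flat background with any number of Lorentzian peaks. The dynamics of $B$ is then non-Markovian, and the tuning $K\to\theta^2K$ also changes the Lamb shift. Appendix B proves

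$$\mathscr A_B\le\frac{\sup_\epsilon|K(\epsilon)|^2}{\Gamma_0^2}\,\frac\Sigma2.\tag{14}$$

The proof writes the change of $K$ as an average of elementary changes. Each of these tunes a memoryless contact in an enlarged model with the same reduced dynamics, so Sec. II B applies to it.

### D. S-TUR for steady-state coherent transport

Finally, we allow energy-dependent occupations $0<f_\beta(\epsilon)<1$. We take a static, particle-conserving conductor of noninteracting fermions without bound states. The number of terminals is arbitrary, and time-reversal symmetry is not assumed.

The scattering matrix is $\mathsf S=1-i\mathsf v^\dagger\mathsf G\mathsf v$, where $\mathsf G$ is the retarded Green's function and $\mathsf v$ couples the conductor to the channels. Contact $\alpha$ has self-energy $-\frac i2\theta^2z\,\mathsf v_\alpha\mathsf v_\alpha^\dagger$, with a scalar $z(\epsilon)=1+i\lambda(\epsilon)$. For a single channel this form is general, with $z=K/\Gamma$. A wide-band contact has $z=1$.

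We split the channels into those of $\alpha$ and the rest, labeled $B$:

$$\mathsf S=\begin{pmatrix}\mathsf r&\mathsf t'\\ \mathsf t&\mathsf u\end{pmatrix}.$$

From $\partial_\theta\mathsf G=-iz\,\mathsf G\mathsf v_\alpha\mathsf v_\alpha^\dagger\mathsf G$ we obtain $\partial_\theta\mathsf u=z\,\mathsf t\mathsf t'$.

A general current assigns a weight $x_\beta(\epsilon)$ to each particle entering reservoir $\beta$. With diagonal matrices $x$ and $f$, and with $y=\mathsf S^\dagger x\mathsf S-x$, its mean and zero-frequency noise are [17]

$$J=\int\frac{d\epsilon}{2\pi}\mathrm{tr}(yf),\qquad S=\int\frac{d\epsilon}{2\pi}\mathrm{tr}[yfy(1-f)].$$

Shifting $x$ by a multiple of the identity leaves $y$ unchanged, so we set $x_\alpha=0$. Since $\mathrm{tr}\,y=0$, the mean depends on $f$ only through the diagonal matrix $\phi=f_B-f_\alpha$. Then $\mathrm{tr}(yf)=\mathrm{tr}[(\mathsf u^\dagger x_B\mathsf u-x_B)\phi]$, and

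$$\mathcal J=\tfrac12\partial_\theta J=\int\frac{d\epsilon}{2\pi}\mathrm{Re}\big[z\,\mathrm{tr}(\mathsf t'\phi\,y_{B\alpha})\big],\tag{15}$$

where $y_{B\alpha}=\mathsf u^\dagger x_B\mathsf t$ and $y_{\alpha\alpha}=\mathsf t^\dagger x_B\mathsf t$. Dropping the nonnegative contribution of $y_{BB}$ to the noise gives

$$S\ge\int\frac{d\epsilon}{2\pi}\Big[\mathrm{tr}(y_{B\alpha}^\dagger\,a\,y_{B\alpha})+\frac{a_0}2\mathrm{tr}\,y_{\alpha\alpha}^2\Big].\tag{16}$$

Here $a_0=2f_\alpha(1-f_\alpha)$, $c=1-2f_\alpha$, and $a=a_0+c\phi=f_\alpha(1-f_B)+(1-f_\alpha)f_B>0$.

The two blocks of $y$ are not independent. Unitarity gives $\mathsf r\mathsf t^\dagger+\mathsf t'\mathsf u^\dagger=0$, and hence $\mathsf t'y_{B\alpha}=-\mathsf r\,y_{\alpha\alpha}$. For any matrix $\mathsf m$, the trace in Eq. (15) therefore equals

$$\mathrm{tr}[(\mathsf t'\phi-\mathsf m\mathsf t')\,y_{B\alpha}]-\mathrm{tr}(\mathsf m\mathsf r\,y_{\alpha\alpha}).$$

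Define $\mathsf A_n=\mathsf t'\phi^na^{-1}\mathsf t'^\dagger$ and $\mathsf R=\mathsf r\mathsf r^\dagger$. The Cauchy–Schwarz inequality with Eq. (16) bounds $\mathcal J^2/S$ by the energy integral of

$$|z|^2\,\mathrm{tr}\big[\mathsf A_2-\mathsf m\mathsf A_1-\mathsf A_1\mathsf m^\dagger+\mathsf m(\mathsf A_0+2\mathsf R/a_0)\mathsf m^\dagger\big].$$

Minimizing over $\mathsf m$ at each energy, we find

$$\frac{\mathcal J^2}S\le\Pi_\alpha=\int\frac{d\epsilon}{2\pi}|z|^2\varpi,\qquad\varpi=\mathrm{tr}\big[\mathsf A_2-\mathsf A_1(\mathsf A_0+2\mathsf R/a_0)^{-1}\mathsf A_1\big].\tag{17}$$

Write the entropy production rate as $\sigma=\int\frac{d\epsilon}{2\pi}\sigma(\epsilon)$. Appendix C proves that $\varpi\le\sigma(\epsilon)/2$ at every energy. This gives Eq. (3) with $\kappa=\sup|z|^2$.

For a wide-band contact, Appendix D evaluates the rate of the PDA in closed form,

$$\mathscr K_\alpha=\int\frac{d\epsilon}{2\pi}\,\mathrm{tr}\,\mathsf A_2.\tag{18}$$

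The S-KUR is thus the choice $\mathsf m=0$, and

$$\frac{\mathcal J^2}S\le\Pi_\alpha\le\min\Big\{\mathscr K_\alpha,\frac\sigma2\Big\}.\tag{19}$$

## III. Connections to other bounds and limits of validity

### A. GKSL dynamics

For classical jump processes, Eq. (13) reduces to the response TUR and KUR of Refs. [4,5]. When all contacts are tuned together in a quantum steady state, $\mathcal J=(1+\psi)J$, where $\psi$ is the coherence factor of Ref. [6], as shown in Ref. [11]. Equation (13) then sharpens the $\psi$-KUR and supplies its thermodynamic partner,

$$\frac{J^2(1+\psi)^2}S\le\frac\sigma2.$$

The quantum TURs of Refs. [7,8] contain different corrections, obtained from a state-dependent reweighting of the jump rates. The quantum response bounds of Refs. [7,18] involve the activity and not the entropy production.

A resonantly driven qubit shows the size of the gain. Take $H=\nu\sigma_x$, emission rate $\gamma(n+1)$ and absorption rate $\gamma n$, with $n>0$. Set $\bar\gamma=\gamma(2n+1)$. The net emission current is $J=4\gamma\nu^2/(\bar\gamma^2+8\nu^2)$. To leading order in $\nu/\bar\gamma$, we find the following.

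- The response is $\mathcal J=\gamma\,\partial_\gamma J=-J$.
- At long times, Eq. (7) gives $h=\sigma_+\sigma_-+(2\nu/\bar\gamma)\sigma_y$ up to a multiple of the identity. Equation (8) then gives $S=4\nu^2/\bar\gamma=(2n+1)J$.
- The eigenvectors of $\rho$ are tilted so that $|\langle i|\sigma_-|i\rangle|=2\nu/\bar\gamma$. These diagonal elements dominate Eq. (11), and $\partial_t\mathscr C=J/(2n+1)$.

Thus $\mathcal J^2/S\le\partial_t\mathscr C$ becomes an equality at weak driving, at every temperature. The $\psi$-KUR is loose there by a factor of order $\gamma^2/\nu^2$. The entropy-production bound of Ref. [8] becomes void in the same limit, as noted in that work.

### B. Coherent conductors

References [9,10] bound the precision $J^2/S$ itself, and Ref. [19] bounds the response to reservoir temperatures and chemical potentials. Equation (19) instead concerns the response to a coupling. It implies that a device which beats the classical TUR, with $\mathcal Q=2J^2/(S\sigma)>1$, must be insensitive to each of its wide-band contacts:

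$$\left|\frac{\partial\ln J}{\partial\ln\Gamma_\alpha}\right|\le\mathcal Q^{-1/2}.$$

Like the S-KUR, the S-TUR places no limit on $J^2/S$ where $\mathcal J=0$.

The S-TUR does not follow from the S-KUR. Consider a perfect circulator $\alpha\to1\to2\to\alpha$, with $f_1=f_\alpha+\delta/2$ and $f_2=f_\alpha+\delta$ for small $\delta$. Then $\mathrm{tr}\,\mathsf A_2=\delta^2/a_0$ and $\sigma(\epsilon)=3\delta^2/(2a_0)$. The PDA rate is therefore $2\sigma/3$, which exceeds $\sigma/2$.

### C. Limits of validity

At equal temperatures and small bias between two terminals, the fluctuation-dissipation theorem gives

$$\frac{\mathcal J^2}S=\Big(\frac{\partial\ln J}{\partial\ln\Gamma}\Big)^2\frac\sigma2.$$

Two examples of this kind delimit Eq. (3).

*The factor $|z|^2$ is optimal.* Couple a level $\epsilon_d$ to $\alpha$ with $K=\Gamma(1+i\lambda)$, and much more weakly to a second lead. At low temperature, $J\propto\Gamma/(\delta^2+\Gamma^2/4)$, with $\delta=\mu-\epsilon_d-\lambda\Gamma/2$. Writing $\delta=\frac\Gamma2\cot\vartheta$ gives

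$$\frac{\partial\ln J}{\partial\ln\Gamma}=\cos2\vartheta+\lambda\sin2\vartheta.$$

The maximum of this expression is $\sqrt{1+\lambda^2}=|z|$. In particular, $\kappa=1$ cannot be lowered.

*Interactions and energy-dependent occupations cannot both be allowed.* Couple a level $d$, placed at the Fermi energy, to a wide-band thermal contact. Add a level $c$ with interaction $Un_dn_c$ and an arbitrarily weak coupling to another reservoir at the same $T$ and $\mu$. Let $c$ switch a separate junction, whose tunneling amplitude is proportional to $n_c$.

At lowest order in the transparency of that junction, $J\propto\langle n_c\rangle=(1+e^{\Delta F/T})^{-1}$. For $T\ll\Gamma$, the free-energy cost of filling $c$ is

$$\Delta F=\epsilon_c+\int_0^Ud\epsilon\,\Big[\frac12-\frac1\pi\arctan\frac{2\epsilon}\Gamma\Big],$$

where the integrand is the occupation of level $d$ at energy $\epsilon$. Choosing $\epsilon_c$ so that $\Delta F=0$, we obtain

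$$\frac{\partial\ln J}{\partial\ln\Gamma}\simeq-\frac\Gamma{8\pi T}\ln\Big(1+\frac{4U^2}{\Gamma^2}\Big).$$

This diverges as $T\to0$. No constant determined by the self-energy alone can therefore make Eq. (3) universal. Equation (2) remains valid in this regime.

## IV. S-TUR applied to quantum transport

We consider the noninteracting double quantum dot of Ref. [11]. It has two resonant levels, hopping $g$, and wide-band couplings $\Gamma_{\rm L}$ and $\Gamma_{\rm R}$. With $\epsilon$ measured from the dot energy, the transmission is

$$\mathcal T=\frac{g^2\Gamma_{\rm L}\Gamma_{\rm R}}{(g^2+\Gamma_{\rm L}\Gamma_{\rm R}/4-\epsilon^2)^2+(\Gamma_{\rm L}+\Gamma_{\rm R})^2\epsilon^2/4}.$$

We tune the left contact and write $F_{\alpha\beta}=f_\alpha(1-f_\beta)$. Equations (17) and (18) become

$$\Pi_{\rm L}=\int\frac{d\epsilon}{2\pi}\frac{\mathcal T(1-\mathcal T)(f_{\rm L}-f_{\rm R})^2}{(1-\mathcal T)(F_{\rm LR}+F_{\rm RL})+\mathcal TF_{\rm LL}},\qquad\mathscr K_{\rm L}=\int\frac{d\epsilon}{2\pi}\frac{\mathcal T(f_{\rm L}-f_{\rm R})^2}{F_{\rm LR}+F_{\rm RL}}.$$

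Both bound $\mathcal J^2/S$ for particle, energy and heat currents. The limiting activity rate satisfies $\mathscr K_{\rm L}^{\lim}\ge\int\frac{d\epsilon}{2\pi}\mathcal T(F_{\rm LR}+F_{\rm RL})$ [11,20].

At equal temperatures, $(f_{\rm L}-f_{\rm R})/(F_{\rm LR}+F_{\rm RL})=\tanh(\Delta\mu/2T)$. In terms of the particle current $J^{(N)}$, it follows that

$$\Pi_{\rm L}\le\mathscr K_{\rm L}=|J^{(N)}|\tanh\frac{|\Delta\mu|}{2T}\le\mathscr K_{\rm L}^{\lim}\tanh^2\frac{\Delta\mu}{2T}.\tag{20}$$

The bound evaluated in Ref. [11] thus improves by at least a factor $\coth^2(\Delta\mu/2T)$, for all couplings and biases.

The gain over the exact PDA is also unbounded. Place the dot levels at the Fermi energy, and take first $\Delta\mu/T\to0$ and then $T\to0$. In this limit, $\mathcal J/J=r$ and $1-\mathcal T=r^2$, with

$$r=\frac{4g^2-\Gamma_{\rm L}\Gamma_{\rm R}}{4g^2+\Gamma_{\rm L}\Gamma_{\rm R}}.$$

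For the particle current and $r\neq0$, the ratio of $\mathcal J^2/S$ to each cost is as follows.

| Cost | Ratio |
|---|---|
| Limiting activity $\mathscr K_{\rm L}^{\lim}$ | $\le r^2(\Delta\mu/2T)^2$ |
| PDA rate $\mathscr K_{\rm L}$ | $r^2$ |
| $\Pi_{\rm L}$ | $(1+r^2)/2$ |

The new bound is within a factor of two of equality for all these couplings. Both forms of the S-KUR become arbitrarily loose as $4g^2\to\Gamma_{\rm L}\Gamma_{\rm R}$.

## V. Conclusions

The activity in the S-KUR can always be replaced by the reduced activity of Eq. (5). For memoryless contacts and for wide-band coherent conductors, the same susceptibility is also bounded by half the entropy production, although such systems can violate the TUR itself. Structured contacts change the bound only through a factor fixed by their self-energy. Measuring a current's noise and its dependence on one barrier thus gives a lower bound on the total dissipation.

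The thermodynamic bound is less general than the kinetic one, and Sec. III C shows that some restriction is unavoidable. We have not determined whether the constant in Eq. (14) is optimal for structured contacts.

## Appendix A: Noise and response in GKSL dynamics

The identity (8) rests on Lindblad's dissipation function. Related expressions for asymptotic variances appear in Ref. [21], and the classical counterpart in Ref. [5].

The moment-generating function of $\Delta X$ is $\mathrm{tr}[M_u(0)e^{-uW}\rho(0)]$, where

$$-\partial_\tau M_u=\mathcal L^\dagger M_u+\sum_k(e^{ux_k}-1)L_k^\dagger M_uL_k,\qquad M_u(t)=e^{uO}.$$

Expand $M_u=1+uh+u^2m/2+\dots$. The first order is Eq. (7), and the second order is

$$-\partial_\tau m=\mathcal L^\dagger m+\sum_k\big(2x_kL_k^\dagger hL_k+x_k^2L_k^\dagger L_k\big).$$

Direct expansion gives the two identities

$$\mathcal L^\dagger(h^2)-\{h,\mathcal L^\dagger h\}=\sum_k[h,L_k]^\dagger[h,L_k],$$

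$$2L^\dagger hL-\{h,L^\dagger L\}=L^\dagger[h,L]+[h,L]^\dagger L.\tag{A1}$$

Hence $v=m-h^2$ satisfies $-\partial_\tau v=\mathcal L^\dagger v+\sum_kY_k^\dagger Y_k$, with $v(t)=0$. Integrating against $\rho(\tau)$ gives $\mathrm{tr}[\rho(0)v(0)]=\sum_\alpha\mathcal N_\alpha$.

Because $[W,\rho(0)]=0$, the first two moments of $\Delta X$ are the expectations of $h(0)-W$ and of $v(0)+(h(0)-W)^2$ in the state $\rho(0)$. This proves Eq. (8).

Differentiating Eq. (7) with respect to $\theta_\alpha$ produces the source term

$$\sum_{k\in\alpha}\big(2L_k^\dagger hL_k-\{h,L_k^\dagger L_k\}+2x_kL_k^\dagger L_k\big).$$

By Eq. (A1), this equals $\sum_{k\in\alpha}(L_k^\dagger Y_k+Y_k^\dagger L_k)$. Integrating against $\rho(\tau)$ proves Eq. (9).

## Appendix B: Proof of Eq. (14)

We use three standard facts.

1. By Wick's theorem, a free-fermion reservoir with flat occupation $f$ affects $B$ only through $f$ and $K$. The functions $K$ of independent reservoirs add [22].
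2. A wide-band lead with occupation $f$, coupled to a linear combination $A$ of annihilation operators, acts as the dissipator with $L_+=\sqrt{1-f}\,A$ and $L_-=\sqrt f\,A^\dagger$ [14]. Its entropy per particle is $s=\ln[(1-f)/f]$.
3. A rational function that is bounded in the upper half-plane, with nonnegative real part there, is the $K$ of finitely many modes damped by wide-band leads. This is the positive-real lemma [23].

Fix $O$ and $W$ in Eq. (5). Let $\ell[\delta K]$ be the first-order change of $\langle O^{\rm H}(t)\rangle$ under $K\to K+\delta K$. By fact 1, $\ell$ is real-linear, and $\partial_\theta\langle O^{\rm H}(t)\rangle=2\ell[K]$.

**Step 1: complex change of a memoryless contact.** Multiply the self-energy of a wide-band lead by $1+\eta z$, with $|z|=1$. This multiplies its dissipator by $1+\eta\,\mathrm{Re}\,z$. Up to a constant, it also adds the Hamiltonian $\frac\eta2\,\mathrm{Im}\,z\,(L_+^\dagger L_+-L_-^\dagger L_-)$.

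For $x_k=0$, we have $\frac i2\langle[L^\dagger L,h]\rangle=\mathrm{Im}\langle L^\dagger Y\rangle$. Equation (10) therefore becomes

$$\partial_\eta\langle O^{\rm H}(t)\rangle=\int_0^td\tau\sum_{ij}(p_j-e^{-s}p_i)\,\mathrm{Re}\big(z^*L_{+,ij}^*Y_{+,ij}\big).$$

The phase does not affect the Cauchy–Schwarz estimate. The square of this derivative is thus at most $\mathcal N$ times half the entropy produced at that lead.

**Step 2: all-pass filters.** Write $K=\Gamma_0+(K-\Gamma_0)$ and realize the second term by fact 3. We realize the first term by a cascade [24].

Let $b_0$ be the mode of $B$ to which the contact couples, and set $\gamma_0=\Gamma_0$. Add modes $b_1,\dots,b_N$ at occupation $f$, with Hamiltonian

$$\sum_{j\ge1}\omega_jb_j^\dagger b_j+\frac i2\sum_{0\le j<l}\sqrt{\gamma_j\gamma_l}\,(b_j^\dagger b_l-b_l^\dagger b_j).$$

Couple one wide-band lead to $A=\sum_{j\ge0}\sqrt{\gamma_j}\,b_j$. The resulting non-Hermitian single-particle matrix is lower triangular, with entries $-i\sqrt{\gamma_j\gamma_l}$ below the diagonal. The added modes therefore do not act back on $b_0$, and the cascade contributes exactly $\Gamma_0$ to $K$.

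Now apply Step 1 to this lead. Let $\mathsf h$ be the block of the added modes, and let $e=(\sqrt{\gamma_1},\dots,\sqrt{\gamma_N})^{\mathsf T}$. Eliminating these modes gives, to first order, $\delta K=\eta\,\Gamma_0z\,\mathsf b(\epsilon)$, with

$$\mathsf b=1-ie^{\mathsf T}(\epsilon-\mathsf h)^{-1}e=\frac{\det(\epsilon-\mathsf h^\dagger)}{\det(\epsilon-\mathsf h)}=\prod_{j=1}^N\frac{\epsilon-\omega_j-i\gamma_j/2}{\epsilon-\omega_j+i\gamma_j/2}.$$

The second equality uses $\mathsf h^\dagger=\mathsf h+iee^{\mathsf T}$. Every rational function that is analytic in the upper half-plane and has unit modulus on the real axis is of the form $z\,\mathsf b$.

All auxiliary modes start in the Gibbs state with occupation $f$, uncorrelated with $B$. The argument following Eq. (13) therefore bounds the entropy production of the enlarged model by $\Sigma$, with the auxiliary modes counted as part of $\alpha$. By fact 1, both $\Sigma$ and $\mathcal N$ are independent of the realization. Hence

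$$|\ell[z\,\mathsf b]|\le\frac1{\Gamma_0}\sqrt{\frac{\Sigma\,\mathcal N}2}.\tag{B1}$$

**Step 3: averaging.** We use a classical convexity construction for such products [25]. Take $K_1>\sup|K|$, and set $k=K/K_1$ and $\tilde k(\epsilon)=k(\epsilon^*)^*$. Choose $\mathsf b$ so that its zeros cancel the poles of $\tilde k$. The maximum principle then gives $|\mathsf b\tilde k|<1$ in the upper half-plane.

It follows that

$$u_\chi=\frac{k+e^{i\chi}\mathsf b}{1+e^{i\chi}\mathsf b\tilde k}$$

is rational and analytic there, and it has unit modulus on the real axis. Expanding in $e^{i\chi}$ shows that its average over $\chi$ is $k$. Applying Eq. (B1) to each $u_\chi$ gives $|\ell[K]|\le(K_1/\Gamma_0)\sqrt{\Sigma\mathcal N/2}$.

Finally, $2\ell[K]-\mathcal N\le(K_1/\Gamma_0)^2\,\Sigma/2$ for all $O$ and $W$. Letting $K_1\to\sup|K|$ proves Eq. (14).

## Appendix C: Proof that $\varpi\le\sigma(\epsilon)/2$

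Fix the energy and set $\tilde\phi=\mathsf u\phi\mathsf u^\dagger$. For $\zeta\in(-f_\alpha,1-f_\alpha)$, define $q(\zeta)=\zeta/(a_0+c\zeta)$. This function increases from $-1$ to $1$. Let

$$\varphi(\zeta)=\int_0^\zeta q\,d\zeta',\qquad D(\zeta)=2\int_0^\zeta\mathrm{artanh}\,q\;d\zeta'.$$

We prove the chain

$$\varpi\le\mathrm{tr}\,\varphi(\phi)-\mathrm{tr}\,\varphi(\tilde\phi)\le\tfrac12\big[\mathrm{tr}\,D(\phi)-\mathrm{tr}\,D(\tilde\phi)\big]\le\tfrac12\sigma(\epsilon).$$

**First inequality.** We assume $c\ne0$, and the case $c=0$ follows by continuity. Put $\mathsf n=c\mathsf A_1$. From $a_0a^{-1}+c\phi a^{-1}=1$ and $\mathsf t'\mathsf t'^\dagger=1-\mathsf R$, we obtain $a_0\mathsf A_0=1-\mathsf R-\mathsf n$. Thus $\mathsf n<1$, $\mathsf R\le1-\mathsf n$, and

$$\varpi=\mathrm{tr}\,\mathsf A_2-\frac{a_0}{c^2}\,\mathrm{tr}\big[\mathsf n^2(1+\mathsf R-\mathsf n)^{-1}\big].\tag{C1}$$

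Next, $\varphi(\zeta)=\zeta/c-(a_0/c^2)\ln(1+c\zeta/a_0)$. The relation $\mathsf u^\dagger\mathsf u=1-\mathsf t'^\dagger\mathsf t'$ and Sylvester's determinant identity give

$$\mathrm{tr}\,\phi-\mathrm{tr}\,\tilde\phi=\mathrm{tr}(a_0\mathsf A_1+c\mathsf A_2),\qquad\det(a_0+c\tilde\phi)=\det a\,\det(1-\mathsf n).$$

Therefore

$$\mathrm{tr}\,\varphi(\phi)-\mathrm{tr}\,\varphi(\tilde\phi)=\mathrm{tr}\,\mathsf A_2-\frac{a_0}{c^2}\,\mathrm{tr}\big[-\mathsf n-\ln(1-\mathsf n)\big].\tag{C2}$$

We compare Eqs. (C1) and (C2) in the eigenbasis of $\mathsf n$. For an eigenvalue $n$, the corresponding diagonal entry of $\mathsf R$ is at most $\min(1,1-n)$. A positive definite matrix $\mathsf M$ obeys $(\mathsf M^{-1})_{jj}\ge1/\mathsf M_{jj}$. It thus suffices to show that

$$\frac{n^2}{1-n+\min(1,1-n)}\ge-n-\ln(1-n).$$

For $0\le n<1$, the right-hand side is $\int_0^n\zeta\,d\zeta/(1-\zeta)\le n^2/[2(1-n)]$. For $n<0$, the claim is the standard inequality $\ln(1+|n|)\ge2|n|/(2+|n|)$.

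**Second inequality.** The function $\xi=D/2-\varphi$ has derivative $\mathrm{artanh}\,q-q$, which is increasing and vanishes at $\zeta=0$. Hence $\xi$ is convex and nonnegative, with $\xi(0)=0$.

The eigenvalues of $\tilde\phi$ are $\sum_b|\langle j|\mathsf u|b\rangle|^2\phi_b$, where $|j\rangle$ are its eigenvectors. Since $\mathsf u$ is a contraction, these weights sum to at most one over either index. Convexity then gives $\mathrm{tr}\,\xi(\tilde\phi)\le\mathrm{tr}\,\xi(\phi)$.

**Third inequality.** A particle entering reservoir $\beta$ delivers the entropy $\ln[(1-f_\beta)/f_\beta]$. By particle conservation, we may subtract the value for $\alpha$ from each of these. The difference is $-D'(f_\beta-f_\alpha)$, so

$$\sigma(\epsilon)=\mathrm{tr}\big[(\phi-\tilde\phi)\,D'(\phi)\big].$$

Klein's inequality for the convex function $D$ states that this is at least $\mathrm{tr}\,D(\phi)-\mathrm{tr}\,D(\tilde\phi)$.

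## Appendix D: PDA of a wide-band conductor

In the steady state, the incoming scattering states are independently occupied, and $G=\sum_{ab}G_{ab}c_a^\dagger c_b$ is quadratic. Each term with $a\ne b$ connects two configurations whose probabilities are proportional to $F_{ab}=f_a(1-f_b)$ and $F_{ba}$. Summing Eq. (4) over the occupations of all other modes gives

$$\mathscr A_V=\frac12\sum_{ab}|G_{ab}|^2\frac{(f_a-f_b)^2}{F_{ab}+F_{ba}}.$$

At long times, $|G_{a\epsilon,b\epsilon'}|^2\to2\pi t\,\delta(\epsilon-\epsilon')|V_{ab}(\epsilon)|^2$. First-order scattering theory gives $2\pi V_{ab}=i(\mathsf S^\dagger\partial_\theta\mathsf S)_{ab}$.

Let $P$ project on the channels of $\alpha$, and take $z=1$. Differentiating $\mathsf S=1-i\mathsf v^\dagger\mathsf G\mathsf v$ gives

$$\partial_\theta\mathsf S=P(\mathsf S-1)+(\mathsf S-1)P+(\mathsf S-1)P(\mathsf S-1)=\mathsf SP\mathsf S-P.$$

The on-shell matrix is thus $2\pi V=i(P\mathsf S-\mathsf S^\dagger P)$. Its $BB$ block vanishes, its $\alpha B$ block is $i\mathsf t'$, and its $\alpha\alpha$ block connects equal occupations and so does not contribute. The two off-diagonal blocks give Eq. (18).
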